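\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Scaling-critical dispersive decay for gKdV]{Scaling-critical dispersive decay for the generalized Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the estimate $\|u(t)\|_{L^\infty}\lesssim |t|^{-1/3}\|u_0\|_{L^1}$ for the generalized Korteweg--de Vries equation with nonlinearity $\partial_x u^{k+1}$, for every integer $k\geq2$, under scale-invariant hypotheses. For $k\geq3$ it holds whenever the critical Sobolev norm and the scattering norm of the solution are finite. In the defocusing mass-critical case this covers all data in $L^1\cap L^2$, with a constant depending only on the mass. For the modified KdV equation ($k=2$) it holds for data that are small in $L^1$. For $k=1$ it is false.
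\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the pointwise-in-time decay of real-valued solutions to the {\em generalized Korteweg--de Vries equation}
\begin{equation}\label{gKdV}\tag{gKdV}
\begin{cases}
\partial_t u+\partial_x^3u\pm\partial_xu^{k+1}=0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
on $\R_t\times\R_x$, where $k\geq2$ is an integer. For even $k$, the sign $+$ is focusing and $-$ is defocusing.

The rescaling $u\mapsto\lambda^{2/k}u(\lambda^3t,\lambda x)$ maps solutions to solutions. It leaves invariant the $\dot H^{s_k}$ norm of the data, where $s_k=\frac12-\frac2k$, and also the {\em scattering norm}
\[
\|u\|_{Z(I)}=\|u\|_{L^6_{t,x}(I)}\quad(k=3),\qquad
\|u\|_{Z(I)}=\|u\|_{L_x^{5k/4}L_t^{5k/2}(I)}\quad(k\geq4).
\]
For $k=2$ it leaves the $L^1$ norm invariant.

The critical theory is due to Kenig, Ponce, and Vega \cite{KPV93} for $k\geq4$ (see also \cite{FP}) and to Tao \cite{Tao} for $k=3$. The large-data bound for $k=4$ is due to Dodson \cite{Dodson}. We use these results in the following form.

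\begin{theorem}[Well-posedness]\label{t:wp}
Let $k\geq3$. Each $u_0\in\dot H^{s_k}$ generates a maximal strong solution $u\in C(I_{\max};\dot H^{s_k})$. Let $J\subset I_{\max}$ be a compact interval containing $0$, and let Schwartz functions $u_0^n$ converge to $u_0$ in $\dot H^{s_k}$. Then for large $n$ the corresponding solutions belong to $C(J;H^m)$ for all $m$, and they converge to $u$ in $C(J;\dot H^{s_k})\cap Z(J)$.

If $\|u_0\|_{\dot H^{s_k}}$ is sufficiently small, or if $k=4$ and the equation is defocusing, then $I_{\max}=\R$ and $\|u\|_{L^\infty_t\dot H^{s_k}}+\|u\|_{Z(\R)}\leq C(\|u_0\|_{\dot H^{s_k}})$.
\end{theorem}

The Airy flow maps $L^1$ to $L^\infty$ with norm $O(|t|^{-1/3})$. Kowalski and Shan \cite{KS} proved the same bound for the global solutions above when $k\geq4$. For $k\geq8$ their constant depends only on $\|u_0\|_{\dot H^{s_k}}$. For $4\leq k<8$ they assume in addition that $u_0\in\dot H^{\frac14}\cap\dot H^{\frac14-\frac{8-k}{4(k-1)}}$, and their constant depends on this norm. Our first theorem removes that assumption, and includes $k=3$ and decay of derivatives.

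\begin{theorem}\label{t:main}
Let $k\geq3$, and let $u$ solve \eqref{gKdV} on an interval $I\ni0$, with
\begin{equation}\label{e:A}
\|u\|_{L^\infty_t\dot H^{s_k}(I)}+\|u\|_{Z(I)}\leq A.
\end{equation}
If $u_0\in L^1$, then for all $t\in I\setminus\{0\}$,
\begin{equation}\label{e:decay}
\|u(t)\|_{L^\infty}\leq C(A)\,|t|^{-\frac13}\|u_0\|_{L^1}.
\end{equation}
More generally,
\begin{equation}\label{e:decay2}
\big\||\partial_x|^\alpha u(t)\big\|_{L^p}\leq C(A,\alpha,p)\,|t|^{-\frac13(1+\alpha-\frac1p)}\|u_0\|_{L^1}
\end{equation}
for $4<p\leq\infty$ and $0\leq\alpha<\frac12-\frac2p$ if $k\geq4$, and for $6<p\leq\infty$ and $0\leq\alpha<\frac13-\frac1p$ if $k=3$.
\end{theorem}

Theorems \ref{t:wp} and \ref{t:main} together give the following.

\begin{corollary}
Let $k\geq3$ and $u_0\in L^1\cap\dot H^{s_k}$. Suppose that $\|u_0\|_{\dot H^{s_k}}$ is sufficiently small, or that $k=4$ and the equation is defocusing. Then
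\[
\|u(t)\|_{L^\infty}\leq C\big(\|u_0\|_{\dot H^{s_k}}\big)|t|^{-\frac13}\|u_0\|_{L^1}\qquad\text{for all }t\neq0.
\]
\end{corollary}

Theorem \ref{t:main} also applies to the large defocusing $H^1$ solutions of \cite{FLPV}, for even $k>4$, when $u_0\in L^1$. Solitons show that the bound on $\|u\|_{Z(I)}$ cannot be omitted in general. For $k\geq4$ and $p<\infty$, the range in \eqref{e:decay2} is the whole range of $\alpha\geq0$ valid for the Airy flow, because $|\partial_x|^\alpha\Ai$ oscillates with amplitude $|x|^{\frac\alpha2-\frac14}$ as $x\to-\infty$.

For $k=2$, the modified KdV equation, $L^1$ is itself critical. Our second theorem shows that no other norm is needed.

\begin{theorem}\label{t:mkdv}
Let $k=2$, with either sign. There is $\delta>0$ such that any two solutions with Schwartz data $\|u_0\|_{L^1},\|v_0\|_{L^1}\leq\delta$ satisfy
\[
\|u(t)-v(t)\|_{L^\infty}\lesssim|t|^{-\frac13}\|u_0-v_0\|_{L^1}\qquad\text{for all }t\neq0.
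\]
In particular, $\|u(t)\|_{L^\infty}\lesssim|t|^{-1/3}\|u_0\|_{L^1}$.
\end{theorem}

Thus for $t\neq0$ the map $u_0\mapsto u(t)$ extends to a Lipschitz map from the $\delta$-ball of $L^1$ into $L^\infty$, with the same bounds. By density, the extension agrees on $L^1\cap H^s$, $s>-\frac12$, with the flow constructed in \cite{HKV}. Smallness is necessary in the focusing case, where all solitons have $L^1$ norm $\sqrt2\pi$. There is no analogue for $k=1$, since the solitons $\pm\frac{3c}2\operatorname{sech}^2(\frac{\sqrt c}2(x-ct))$ have $L^1$ norm $6\sqrt c$, which can be arbitrarily small.

We do not obtain the endpoint $(\alpha,p)=(\frac12,\infty)$ in \eqref{e:decay2}, nor the full linear range of $(\alpha,p)$ when $k=3$. We also do not treat large data for the defocusing equation with $k=2$.

Decay for small solutions of \eqref{gKdV} has a long history. Early results such as \cite{CW,PV} required additional regularity. Hayashi and Naumkin \cite{HN98} treated all powers $k>2$ in a weighted Sobolev space, and Segata \cite{Segata} recently weakened their hypothesis to $u_0\in H^1$, $xu_0\in L^2$. For $k=2$, the decay results known to us \cite{CL,CCV,DZ,GPR,HG,HN99} all rely on some form of weighted $L^2$ control. Nonlinear dispersive estimates with constants depending only on a critical norm were obtained by Fan, Killip, Vi\c{s}an, and Zhao \cite{FKVZ} for the mass-critical Schr\"odinger equation. Shan \cite{Shan} proved \eqref{e:decay} for $k\geq4$ and small $H^{1/2}$ data, and \cite{KS} is the closest predecessor of Theorem \ref{t:main}.

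As in \cite{FKVZ,KS}, we bound one factor of the nonlinearity by the decay norm and the others by spacetime norms. Two changes remove the loss of regularity. We propagate frequency-localized $L^r$ bounds with $r<\infty$, and we pair the highest frequency with a low one in Gr\"unrock's bilinear estimate \cite{Grunrock}, which gains a full derivative. For $k=3$, four comparable frequencies need separate treatment. There we follow the case analysis of \cite{Tao} and use a normal form \cite{Shatah}. For $k=2$ we use inverse scattering, which reduces Theorem \ref{t:mkdv} to a uniform bound on iterated Airy integrals (Proposition \ref{p:airy}).

\subsection*{Notation}
Implicit constants may depend on $k$ and on fixed exponents. Further dependence is shown by a subscript. We write $\la x\ra=1+|x|$, $D=-i\partial_x$, $\cL=\partial_t+\partial_x^3$, and $S(t)=e^{-t\partial_x^3}$. The norm $\|\cdot\|_p$ is that of $L^p_x(\R)$. Given $r\geq2$, we always set
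\[
\beta=\tfrac12-\tfrac1r.
\]
The letters $K,L,M,N$ denote powers of $2$. Fix a smooth even $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\leq N}=\varphi(D/N)$, $P_{>N}=1-P_{\leq N}$, $P_N=P_{\leq N}-P_{\leq N/2}$, and $u_N=P_Nu$. A function {\em has frequency $N$} if its spatial Fourier transform is supported where $|\xi|\sim N$.

\section{Preliminaries}

If $f$ has frequency $N$, then
\begin{gather}
\|S(t)f\|_r\lesssim N^{2\beta}\la N^3t\ra^{-\beta}\|f\|_{r'}\qquad(2\leq r\leq\infty),\label{e:disp}\\
N^{\frac16}\|S(t)f\|_{L^6_{t,x}}+N^{\frac56}\|S(t)f\|_{L^{30}_xL^{30/13}_t}\lesssim\|f\|_2.\label{e:free}
\end{gather}
The first bound is van der Corput's lemma interpolated with conservation of $L^2$. The second consists of a Strichartz estimate and an interpolant of the local smoothing and maximal estimates; see \cite{KPV91,KPV93}. We transfer such bounds to nonlinear solutions by means of a variation norm.

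\begin{definition}
For $I=[t_0,t_1]$ and $v\in C(I;L^2)$, let
\[
\|v\|_{V(I)}=\|v(t_0)\|_2+\sup\Big(\sum_j\big\|S(-\tau_{j+1})v(\tau_{j+1})-S(-\tau_j)v(\tau_j)\big\|_2^{3/2}\Big)^{2/3},
\]
where the supremum is over finite increasing sequences $(\tau_j)$ in $I$.
\end{definition}

\begin{lemma}\label{l:V}
Let $v$ and $F$ have frequency $N$, and take all spacetime norms over $I\times\R$. Then
\begin{gather}
\Big\|\int_{t_0}^tS(t-s)F(s)\,ds\Big\|_V\lesssim N^{-\frac16}\|F\|_{L^{6/5}_{t,x}},\label{e:dual}\\
N^{\frac16}\|v\|_{L^6_{t,x}}+N^{\frac56}\|v\|_{L^{30}_xL^{30/13}_t}+N^{-\frac12}\|v\|_{L^\infty_{t,x}}\lesssim\|v\|_V.\label{e:str}
\end{gather}
If $4<r<\infty$ and $\frac1q=\frac12-\frac2r$, then uniformly in $t_*\in\R$,
\begin{equation}\label{e:wstr}
\big\||t-t_*|^{-\beta}v\big\|_{L^2_tL^q_x}\lesssim N^{-\frac1r}\|v\|_V.
\end{equation}
Finally, let $m$ be a bounded symbol. Suppose that $|\xi^2-\eta^2|\geq\mu$ whenever $\xi$ and $\eta$ lie in the spatial Fourier supports of $v$ and $w$, respectively, and $m(\xi+\eta)\neq0$. Then
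\begin{equation}\label{e:bil}
\|m(D)(vw)\|_{L^2_{t,x}}\lesssim\mu^{-\frac12}\|m\|_\infty\|v\|_V\|w\|_V.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{e:dual}, apply the dual of the $L^6$ estimate on each $[\tau_j,\tau_{j+1}]$ and use $\ell^{6/5}\subset\ell^{3/2}$.

We next prove the other estimates for free waves. Estimate \eqref{e:str} follows from \eqref{e:free} and Bernstein's inequality. For \eqref{e:wstr}, take $t_*=0$. By \eqref{e:disp}, $S(t)$ maps $L^{q'}$ to $L^q$ with norm $O(|Nt|^{-2/r})$ at frequency $N$. By the $TT^*$ argument, it suffices that the kernel $|t|^{-\beta}|t-s|^{-2/r}|s|^{-\beta}$ define a bounded operator on $L^2(\R)$. This kernel is homogeneous of degree $-1$, and Schur's test applies with the function $|s|^{-1/2}$. Estimate \eqref{e:bil}, due to Gr\"unrock \cite{Grunrock}, follows from Plancherel's theorem: the map $(\xi,\eta)\mapsto(\xi+\eta,\xi^3+\eta^3)$ is generically two-to-one, with Jacobian $3|\xi^2-\eta^2|$.

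By the embedding of $V^{3/2}$ into $U^2$ \cite[Corollary 2.6]{HHK}, on $[t_0,t_1)$ we may write $v=\sum_i\lambda_ia_i$ with $\sum|\lambda_i|\lesssim\|v\|_V$. Here each $a_i$ has the form $\sum_j1_{I_j}(t)S(t)\phi_j$, with disjoint intervals $I_j$ and $\sum_j\|\phi_j\|_2^2\leq1$. After projecting, the $\phi_j$ have the same Fourier support as $v$. All Lebesgue exponents on the left of \eqref{e:str}--\eqref{e:bil} are at least $2$, so each of these norms satisfies $\|\sum1_{I_j}f_j\|^2\leq\sum\|f_j\|^2$. The estimates therefore pass from free waves to the $a_i$, and then to $v$. In \eqref{e:bil} we do this for one factor at a time.
\end{proof}

\section{Multilinear estimates}\label{s:multi}

In Sections \ref{s:multi}--\ref{s:decay} we take $k\geq3$. Until the last step, $u$ is a solution with Schwartz data that lies in $C([0,T];H^m)$ for all $m$ and obeys \eqref{e:A} on $[0,T]$, with $A\geq1$. For $I=[t_0,t_1]\subset[0,T]$, set
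\[
c_N=N^{s_k}\|u_N\|_{V(I)},\qquad E=E(I)=\Big(\sum_Nc_N^2\Big)^{1/2}.
\]
Since $\cL u\in L^1([0,T];\dot H^{s_k})$, the quantity $E$ is finite and continuous in $t_1$. When $t_1=t_0$ it is comparable to $\|u(t_0)\|_{\dot H^{s_k}}$.

Expand
\begin{equation}\label{e:expand}
u^{k+1}=\sum_{N_0\geq N_1\geq\dots\geq N_k}\nu(N_0,\dots,N_k)\,u_{N_0}u_{N_1}\cdots u_{N_k},\qquad1\leq\nu\leq(k+1)!.
\end{equation}
The projection $P_N$ annihilates a term unless $N_0\gtrsim N$. We call a term {\em balanced} if $k=3$ and $N_3\geq N_0/4$, and {\em regular} otherwise. In particular, all terms are regular when $k\geq4$.

\subsection{Regular terms}
For $L\leq K$, let
\[
g_{K,L}(t)=\sum_{L\geq N_3\geq\dots\geq N_k}\big\|u_Ku_{N_3}\cdots u_{N_k}(t)\big\|_2,
\]
with the extra restriction $N_3\leq K/8$ if $k=3$. Let $F_{K,M,L}$ be the sum of the regular terms with $(N_0,N_1,N_2)=(K,M,L)$. By H\"older's inequality,
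\begin{equation}\label{e:reg}
\|F_{K,M,L}\|_p\lesssim g_{K,L}\,\|u_L\|_{p_1}\|u_M\|_{p_2},\qquad\tfrac1p=\tfrac12+\tfrac1{p_1}+\tfrac1{p_2}\leq1.
\end{equation}

\begin{lemma}\label{l:reg}
We have $\|g_{K,L}\|_{L^2(I)}\lesssim E^{k-2}c_KK^{-1-s_k}L^{\frac12+2s_k}$.
\end{lemma}

\begin{proof}
By \eqref{e:str}, $\sum_{M\leq N}\|u_M\|_{L^\infty_{t,x}}\lesssim EN^{2/k}$. If $N_3\leq K/8$, then \eqref{e:bil} gives
\[
\|u_Ku_{N_3}\|_{L^2_{t,x}}\lesssim Ec_KK^{-1-s_k}N_3^{-s_k}.
\]
Place the other $k-3$ factors in $L^\infty$. The resulting power of $N_3$ is $\frac{2(k-3)}k-s_k=\frac12+2s_k>0$, so we can sum over $N_3\leq L$.

Now let $k\geq4$ and $N_3\geq K/4$, so that $L\sim K$. We claim that
\[
\|u_Ku_{N_3}u_{N_4}\|_{L^2_{t,x}}\lesssim E^2c_KK^{-\frac34-2s_k}N_4^{\frac14-s_k}.
\]
If $N_4\geq K/4$, place all three factors in $L^6$. Otherwise, place $u_{N_3}$ in $L^6$ and use
\[
\|u_Ku_{N_4}\|_{L^3_{t,x}}\leq\|u_Ku_{N_4}\|_{L^2_{t,x}}^{\frac12}\|u_K\|_{L^6_{t,x}}^{\frac12}\|u_{N_4}\|_{L^\infty_{t,x}}^{\frac12}\lesssim Ec_KK^{-\frac7{12}-s_k}N_4^{\frac14-s_k}.
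\]
This proves the claim. The remaining $k-4$ factors contribute $E^{k-4}N_4^{4s_k}$. Summing over $N_4\leq K$ gives $E^{k-2}c_KK^{-\frac12+s_k}$, as required.
\end{proof}

\subsection{Balanced terms}
Let $k=3$, and let $W_K$ be the sum of the balanced terms with $N_0=K$. Write
\[
U_{K,p}(t)=\sum_{K/4\leq M\leq K}\|u_M(t)\|_p,\qquad\tilde c_K=\sum_{K/4\leq M\leq K}c_M.
\]

\begin{lemma}\label{l:bal}
For $N\lesssim K$ we can write $P_NW_K=P_N(W_{N,K}+R_K)$, where $R_K$ has frequency $K$ and the following hold.

\emph{(i)} There is a function $\tilde g_{N,K}(t)$ with $\|\tilde g_{N,K}\|_{L^2(I)}\lesssim E\tilde c_KN^{-\frac12}K^{-\frac16}$ and
\[
\|W_{N,K}\|_p\lesssim\tilde g_{N,K}\,U_{K,p_1}U_{K,p_2},\qquad\tfrac1p=\tfrac12+\tfrac1{p_1}+\tfrac1{p_2}\leq1.
\]

\emph{(ii)} Let $K=1$. For each interval $J\subset I$ there are $\Gamma_1,\Gamma_2$ of frequency $1$ such that
\[
\int_JS(-s)\partial_xR_1\,ds=\int_JS(-s)(\Gamma_1+\Gamma_2)\,ds.
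\]
The function $\Gamma_1$ vanishes outside a set of times of measure at most $2$, and for $p\geq1$,
\begin{align*}
\|\Gamma_1\|_p&\lesssim U_{1,p_1}U_{1,p_2}U_{1,p_3}U_{1,p_4},&\tfrac1p&=\tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}+\tfrac1{p_4},\\
\|\Gamma_2\|_p&\lesssim\|u\|_6^4\,U_{1,p_1}U_{1,p_2}U_{1,p_3},&\tfrac1p&=\tfrac23+\tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}.
\end{align*}
\end{lemma}

\begin{proof}
Split each factor into its positive and negative frequencies. Then $W_K$ is a sum of $O(1)$ products $v_1v_2v_3v_4$. Each $\widehat{v_j}$ is supported in $[\frac K8,2K]$ or in $[-2K,-\frac K8]$, and $\|v_j\|_p\lesssim U_{K,p}$ for $1\leq p\leq\infty$. If $v_i$ and $v_j$ have opposite signs, then $|\xi_i-\xi_j|\geq K/4$, so \eqref{e:bil} gives
\begin{equation}\label{e:opp}
\|P_{>M}(v_iv_j)\|_{L^2_{t,x}}\lesssim(MK)^{-\frac12}K^{\frac13}\tilde c_K^{\,2}.
\end{equation}
Put $f=v_1v_2$ and $f'=v_3v_4$, and fix a small dyadic constant $\epsilon_0$. There are three cases.

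If each sign occurs twice, label the factors so that both $f$ and $f'$ are products of opposite signs. Then
\[
P_N(ff')=P_N\big(f'P_{>N/16}f+P_{\leq N/16}f\cdot P_{>N/16}f'\big),
\]
and we assign the expression in parentheses to $W_{N,K}$. If one sign occurs exactly three times, label the factors so that $v_1,v_2$ have opposite signs. Assign $f'P_{>\epsilon_0K}f$ to $W_{N,K}$ and $f'P_{\leq\epsilon_0K}f$ to $R_K$. If all signs agree, assign $ff'$ to $R_K$. Part (i) now follows from \eqref{e:opp} and H\"older's inequality, with $\tilde g_{N,K}$ the sum of the $L^2_x$ norms of the high-frequency projections above.

For (ii), let $\xi=\sum\xi_j$ and $\Omega=\xi^3-\sum\xi_j^3$. On each term of $R_1$ we have $|\xi|\sim1$ and $|\Omega|\sim1$. This is clear when all signs agree. In the other case $|\xi_1+\xi_2|\leq2\epsilon_0$, and $\xi_3,\xi_4$ have the same sign. Hence
\[
\xi=\xi_3+\xi_4+O(\epsilon_0),\qquad\Omega=3\xi_3\xi_4(\xi_3+\xi_4)+O(\epsilon_0),
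\]
and the claim holds if $\epsilon_0$ is small.

Each term of $R_1$ is thus a quadrilinear multiplier applied to $(v_1,\dots,v_4)$, with a symbol $\mathfrak m\in C_c^\infty(\R^4)$ on whose support $|\Omega|\sim1$. Let $B$ be the multiplier with symbol $-\xi\mathfrak m/\Omega$, applied to the same functions and summed over the terms. Then
\[
\partial_xR_1=\cL B-\tilde B,
\]
where $\tilde B$ is the sum of the expressions obtained from $B$ by replacing one $v_j$ by $\cL v_j$. By the equation, $\|\cL v_j\|_{3/2}\lesssim\|u\|_6^4$.

Write $J=[a,b]$ and $\rho(s)=\min\{1,s-a,b-s\}$. Since $S(-s)\cL B=\partial_s[S(-s)B]$ and $\rho$ vanishes at $a$ and $b$, integration by parts gives the asserted identity with
\[
\Gamma_1=(1-\rho)\partial_xR_1-\rho'B,\qquad\Gamma_2=-\rho\tilde B.
\]
A multiplier with symbol in $C_c^\infty$ is an absolutely convergent average of products of translates. It therefore obeys H\"older's inequality, which gives the bounds.
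\end{proof}

\section{Spacetime bounds}

\begin{proposition}\label{p:st}
We have $E([0,T])\leq C(A)$.
\end{proposition}

\begin{proof}
Let $\eta>0$ be small. Set $\ell=6$ if $k=3$ and $\ell=5k/2$ otherwise. By Minkowski's inequality, $\sum_j\|u\|_{Z(I_j)}^\ell\leq A^\ell$ for disjoint intervals $I_j$. So $[0,T]$ splits into at most $1+(A/\eta)^\ell$ intervals $I$ with $\|u\|_{Z(I)}\leq\eta$. It suffices to show that $E(I)\lesssim A$ on each of them.

Suppose first that $k\geq4$. We use the same exponents as \cite{KS}. Write
\[
u^{k+1}=\sum_K\big[(P_{\leq K}u)^{k+1}-(P_{\leq K/2}u)^{k+1}\big],
\]
and note that $P_N$ annihilates the terms with $K\ll N$. The operators $P_{\leq K}$ are uniformly bounded on $Z(I)$. By H\"older's inequality,
\[
\|P_Nu^{k+1}\|_{L^{6/5}_{t,x}}\lesssim\eta^k\sum_{K\gtrsim N}\|u_K\|_{L^{30}_xL^{30/13}_t}.
\]
Then \eqref{e:dual} and \eqref{e:str} give
\[
c_N\lesssim N^{s_k}\|u_N(t_0)\|_2+\eta^k\sum_{K\gtrsim N}(N/K)^{s_k+\frac56}c_K.
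\]
Thus $E\lesssim A+\eta^kE$, and the claim follows for small $\eta$.

Now let $k=3$. Apply \eqref{e:reg} and Lemma \ref{l:bal}(i) with $p_1=p_2=6$, and use Lemma \ref{l:reg}. This gives
\[
\sum_{L\leq M\leq K}\|F_{K,M,L}\|_{L^{6/5}_{t,x}}\lesssim\eta^2Ec_KK^{-\frac23},\qquad
\|W_{N,K}\|_{L^{6/5}_{t,x}}\lesssim\eta^2E\tilde c_KN^{-\frac12}K^{-\frac16}.
\]
By \eqref{e:dual}, these terms contribute $O\big(\eta^2E\sum_{K\gtrsim N}(N/K)^{1/6}\tilde c_K\big)$ to $c_N$.

The term $R_K$ contributes only when $N\sim K$, and we rescale to $K=1$. Apply Lemma \ref{l:bal}(ii) on an interval $J\subset I$. By Bernstein's inequality and the time support of $\Gamma_1$,
\[
\|\Gamma_1\|_{L^1_tL^2_x(J)}\lesssim\|\Gamma_1\|_{L^{3/2}_{t,x}(J)}\lesssim\|U_{1,6}\|_{L^6(J)}^4.
\]
Taking $(p_1,p_2,p_3)=(6,\infty,\infty)$ gives
\[
\|\Gamma_2\|_{L^{6/5}_{t,x}(J)}\lesssim\|u\|_{L^6_{t,x}(J)}^4E^2\tilde c_1.
\]
By \eqref{e:dual}, the sum of these two bounds controls $\|\int_JS(-s)\partial_xR_1\,ds\|_2$. Take the $\ell^{3/2}$ norm over the intervals $J$ of a partition, and use $\|U_{1,6}\|_{L^6(I)}\lesssim\min\{\eta,\tilde c_1\}$. We find that $R_K$ contributes $O((\eta^3+\eta^4E^2)\tilde c_K)$ to $c_N$.

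Altogether,
\[
E\lesssim A+\eta^2E^2+\eta^3E+\eta^4E^3.
\]
This also holds on each $[t_0,t]\subset I$. If $\eta$ is small depending on $A$, continuity in $t$ gives $E\lesssim A$.
\end{proof}

\section{Proof of dispersive decay}\label{s:decay}

Theorem \ref{t:main} will follow from a frequency-localized estimate.

\begin{proposition}\label{p:decay}
Let $4<r<\infty$, with $r>6$ if $k=3$. Suppose that
\[
0<\sigma\leq\tfrac12-\tfrac2r\qquad\text{and}\qquad\sigma<\beta+s_k,
\]
and put $\gamma=\frac13(1+\sigma-\frac1r)$, so that $0<\gamma\leq\beta$. Then for all $N$ and all $t\in[0,T]$,
\begin{equation}\label{e:loc}
\|u_N(t)\|_r\lesssim_Am_N(t)\|u_0\|_1,\qquad m_N(t):=N^{1-\frac1r}\la N^3t\ra^{-\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Take $I=[0,T]$, so that $E\lesssim_A1$ by Proposition \ref{p:st}. Define
\[
X(t)=\sup_N\,m_N(t)^{-1}\|u_N(t)\|_r.
\]
This function is bounded on $[0,T]$. For $N\geq1$ this follows from the smoothness of $u$. For $N\leq1$ it follows from the Duhamel formula and Bernstein's inequality, since $u_0\in L^1$ and $u^{k+1}\in L^\infty_tL^1_x$.

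We estimate each term in the Duhamel formula for $u_N$. By \eqref{e:disp} and Bernstein's inequality, $\|S(t)P_Nu_0\|_r\lesssim m_N(t)\|u_0\|_1$.

For the nonlinear terms we use that, for $0<s<t$ and all $M,N$,
\begin{equation}\label{e:kernel}
N^{3\beta}\la N^3(t-s)\ra^{-\beta}m_M(s)\leq(N/M)^\sigma m_N(t)\big(s^{-\beta}+(t-s)^{-\beta}\big).
\end{equation}
Indeed, $\la\lambda x\ra\geq\lambda\la x\ra$ for $0<\lambda\leq1$, and $\gamma\leq\beta$. Hence
\[
\la N^3(t-s)\ra^{-\beta}\la M^3s\ra^{-\gamma}\leq\la N^3t\ra^{-\beta}\la M^3t\ra^{-\gamma}\,t^\beta\Big(\frac1s+\frac1{t-s}\Big)^\beta.
\]
Moreover, $t^\beta\leq(N^{-3}\la N^3t\ra)^{\beta-\gamma}(M^{-3}\la M^3t\ra)^\gamma$. These two inequalities give \eqref{e:kernel}.

Let $\frac1q=\frac12-\frac2r$, so that $\frac1{r'}=\frac12+\frac1q+\frac1r$. Suppose that $\|F\|_{r'}\lesssim g\,\|u_L\|_q\|u_M\|_r$ for some function $g(s)$. Apply \eqref{e:disp}, \eqref{e:kernel}, and the Cauchy--Schwarz inequality. Then apply \eqref{e:wstr} to $u_L$, with $t_*=0$ and $t_*=t$. We obtain
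\begin{equation}\label{e:basic}
\Big\|\int_0^tS(t-s)P_N\partial_xF\,ds\Big\|_r\lesssim_Am_N(t)\,N^{1-\beta}\Big(\frac NM\Big)^\sigma L^{-s_k-\frac1r}\|gX\|_{L^2(0,t)}.
\end{equation}

Fix $0<\epsilon<\min\{\sigma,\beta+s_k-\sigma\}$, and define $h\geq0$ by
\[
h^2=\sum_{L\leq K}\Big[\Big(\frac LK\Big)^\epsilon K^{1+s_k}L^{-\frac12-2s_k}g_{K,L}\Big]^2+\sum_{N\lesssim K}\Big[\Big(\frac NK\Big)^\epsilon N^{\frac12}K^{\frac16}\tilde g_{N,K}\Big]^2.
\]
The second sum is present only for $k=3$. Lemmas \ref{l:reg} and \ref{l:bal} show that $\|h\|_{L^2(0,T)}\lesssim_A1$.

By \eqref{e:reg} and \eqref{e:basic}, the regular terms contribute to $\|u_N(t)\|_r$ at most a constant times $m_N(t)\|hX\|_{L^2(0,t)}$ times
\[
\sum_{K\gtrsim N}\ \sum_{L\leq M\leq K}\Big(\frac NK\Big)^{1-\beta+\sigma}\Big(\frac MK\Big)^{-\sigma}\Big(\frac LK\Big)^{\beta+s_k-\epsilon}.
\]
This sum is $O(1)$ because $\beta+s_k-\epsilon>\sigma>0$. When $k=3$, the terms $W_{N,K}$ are estimated by \eqref{e:basic} with $L\sim M\sim K$. They give the same bound, with the sum $\sum_{K\gtrsim N}(N/K)^{\sigma+\frac1r-\epsilon}\lesssim1$.

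It remains to treat $R_K$, for $k=3$ and $N\sim K$. Rescale to $K=1$ and apply Lemma \ref{l:bal}(ii) with $J=[0,t]$. We have
\[
U_{1,r}(s)\lesssim\la s\ra^{-\gamma}X(s),\qquad U_{1,6}\lesssim\|u\|_6,\qquad U_{1,p}\lesssim_A1\quad(2\leq p\leq\infty).
\]
For $\Gamma_1$, use the exponents $(r,6,p_3,p_3)$ with $\frac2{p_3}=\frac56-\frac2r$. For $\Gamma_2$, use $(r,p_2,p_2)$ with $\frac2{p_2}=\frac13-\frac2r$. This gives
\[
\|\Gamma_1(s)\|_{r'}+\|\Gamma_2(s)\|_{r'}\lesssim_A\la s\ra^{-\gamma}X(s)\|u(s)\|_6\big(1_\Sigma(s)+\|u(s)\|_6^3\big),\qquad|\Sigma|\leq2.
\]
The last factor has $L^2_s$ norm $O_A(1)$. By considering $s<t/2$ and $s\geq t/2$ separately, we see that
\[
\la t-s\ra^{-\beta}\la s\ra^{-\gamma}\lesssim\la t\ra^{-\gamma}\big(\la s\ra^{-\beta}+\la t-s\ra^{-\beta}\big).
\]
The function in parentheses is bounded in $L^3_s$, because $r>6$ means $\beta>\frac13$. By \eqref{e:disp} and H\"older's inequality, the contribution of $R_K$ is therefore
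\[
\lesssim_Am_N(t)\,\big\|X\|u\|_6\big\|_{L^6(0,t)}.
\]
The norm here scales in the same way as $X$, so this bound holds for every $K$.

Finally, $\|hX\|_{L^2}\leq\|h\|_{L^2}^{2/3}\|h^{1/3}X\|_{L^6}$. Collecting the estimates yields
\[
X(t)^6\lesssim_A\|u_0\|_1^6+\int_0^t\omega(s)X(s)^6\,ds,
\]
where $\omega=h^2$ if $k\geq4$ and $\omega=h^2+\|u\|_6^6$ if $k=3$. Since $\int_0^T\omega\lesssim_A1$, Gronwall's inequality proves \eqref{e:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the symmetry $u(t,x)\mapsto u(-t,-x)$, we may take $t>0$. Choose Schwartz functions converging to $u_0$ in $L^1\cap\dot H^{s_k}$. By Theorem \ref{t:wp}, the corresponding solutions eventually obey \eqref{e:A} on $[0,t]$ with $2A$ in place of $A$. Their projections at time $t$ converge to $u_N(t)$ in $L^r$. So \eqref{e:loc} holds for $u$.

If $p<\infty$, take $r=p$. If $p=\infty$, take $r$ large. The hypotheses on $(\alpha,p)$ then allow a choice of $\sigma$ in Proposition \ref{p:decay} with $\sigma>\alpha+\frac1r-\frac1p$. Equivalently, $3\gamma>1+\alpha-\frac1p$. By Bernstein's inequality,
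\[
\big\||\partial_x|^\alpha u(t)\big\|_p\lesssim_A\|u_0\|_1\sum_NN^{1+\alpha-\frac1p}\la N^3t\ra^{-\gamma}\lesssim t^{-\frac13(1+\alpha-\frac1p)}\|u_0\|_1.
\]
This is \eqref{e:decay2}, and \eqref{e:decay} is the case $(\alpha,p)=(0,\infty)$.
\end{proof}

\section{The modified KdV equation}

In this section $k=2$. Let $\kappa=\pm1$ be the sign in \eqref{gKdV} and put $w=u/\sqrt2$, so that $w_t+w_{xxx}+6\kappa w^2w_x=0$.

\subsection{Inverse scattering}
We recall the classical solution formula for Schwartz data \cite{AKNS,Tanaka,Wadati}; see also \cite[Part I]{FT} and \cite{DZ}. The scattering coefficients of the Zakharov--Shabat system
\[
\phi_1'=-i\lambda\phi_1+w_0\phi_2,\qquad\phi_2'=i\lambda\phi_2-\kappa w_0\phi_1
\]
are $\mathsf a=1+\sum_{n\geq1}(-\kappa)^nJ_{2n}$ and $\mathsf b=\sum_{n\geq0}(-\kappa)^{n+1}J_{2n+1}$, where
\[
J_m(\lambda)=\int_{x_1<\dots<x_m}e^{-2i\lambda(x_1-x_2+x_3-\cdots)}w_0(x_1)\cdots w_0(x_m)\,dx.
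\]
Suppose that $\mathsf a$ has no zeros in the closed upper half-plane. Then
\[
-\kappa\,\frac{\mathsf b(\lambda)}{\mathsf a(\lambda)}=\int e^{-2i\lambda x}F_0(x)\,dx
\]
for a real Schwartz function $F_0$. Let $F(t)=S(t)F_0$. For fixed $(t,x)$, let $H$ be the operator on $L^2(0,\infty)$ with kernel $F(t,x+y+z)$. Then $w(t,x)=\mathcal K(0)$, where $\mathcal K$ solves the Marchenko equation
\[
\mathcal K+\kappa H^2\mathcal K=F(t,x+\cdot\,).
\]

Now let $\|w_0\|_1$ be small. Each $J_m$ has the form $\int e^{-2i\lambda x}j_m(x)\,dx$, where $j_m$ is $m$-linear in $w_0$ and $\|j_m\|_1\leq\|w_0\|_1^m/m!$. Also $|J_{2n}(\lambda)|\leq\|w_0\|_1^{2n}/(2n)!$ for $\operatorname{Im}\lambda\geq0$, so $\mathsf a$ has no zeros there. Inverting $\mathsf a$ by a geometric series in the Wiener algebra shows that $\|F_0\|_1\leq2\|w_0\|_1$, and that $w_0\mapsto F_0$ is Lipschitz in $L^1$ on a small ball. Since $\|H\|\leq\|F_0\|_1<1$, the Neumann series gives
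\begin{equation}\label{e:series}
w(t,x)=F(t,x)+\sum_{n\geq1}(-\kappa)^n\int_{(0,\infty)^{2n}}\prod_{j=0}^{2n}F(t,x+y_j+y_{j+1})\,dy_1\cdots dy_{2n}.
\end{equation}
Here and below, $y_0=y_{2n+1}=0$.

\begin{proposition}\label{p:airy}
There is an absolute constant $C$ such that for all $n\geq1$ and all $b_0,\dots,b_{2n}\in\R$,
\[
\bigg|\int_{(0,\infty)^{2n}}\prod_{j=0}^{2n}\Ai(y_j+y_{j+1}-b_j)\,dy_1\cdots dy_{2n}\bigg|\leq C^n.
\]
\end{proposition}

When the $b_j$ coincide, these integrals are the terms in the series for the Ablowitz--Segur solutions of Painlev\'e II \cite{AS}. We need a bound that is uniform over arbitrary shifts.

\begin{proof}[Proof of Theorem \ref{t:mkdv}, given Proposition \ref{p:airy}]
Scaling and time reversal preserve the $L^1$ norm, so we may take $t=\frac13$. Then $F=\Ai*F_0$, and we substitute this into \eqref{e:series}. Fubini's theorem applies to each term, because $F_0$ is Schwartz and $|\Ai(y-b)|\lesssim\la b\ra^2\la y\ra^{-2}$ for $y\geq0$. By Proposition \ref{p:airy}, the $n$th term is a $(2n+1)$-linear expression in $F_0$ of norm at most $C^n$ from $(L^1)^{2n+1}$ to $L^\infty$. Hence $F_0\mapsto w(\frac13)$ is Lipschitz from a small ball of $L^1$ to $L^\infty$. Composing with $w_0\mapsto F_0$ proves the theorem.
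\end{proof}

\subsection{The Airy transform}
Let $\cA f(x)=\int\Ai(x+y)f(y)\,dy$. Then $\widehat{\cA f}(\xi)=e^{i\xi^3/3}\widehat f(-\xi)$. So $\cA$ is a self-adjoint unitary involution of $L^2$, and it commutes with each $P_K$. Airy's equation gives $\cA x\cA=-D^2-x$. Define the orthogonal projections
\[
\chi_a=1_{(a,\infty)}(x),\qquad Q_a=\cA\chi_a\cA=1_{(-\infty,0)}(D^2+x+a),\qquad\Pi_a=1_{(-\infty,0)}(D^2+a).
\]
We will show that, on functions concentrated near $x=0$, the projection $Q_a$ acts like $\Pi_a$ up to an error bounded in $L^2$.

For the rest of the paper, $r=18$, $\beta=\frac49$, and $\theta=\frac9{20}$. Thus $\beta<\theta<\frac12$. For $f\in L^2$ define
\[
\|f\|_\cM=\sup_{y<z}\Big|\int_y^zf\Big|+\sup_KK^{-\frac12}\big\|\la Kx\ra^\theta P_Kf\big\|_2,\qquad\|f\|_{\cM_c}=\|f(\cdot+c)\|_\cM.
\]
The $\cM$ norm is invariant under $f\mapsto Nf(N\,\cdot)$, and it is finite for Schwartz functions. By H\"older's inequality and \eqref{e:disp}, for any $c$,
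\begin{equation}\label{e:Mp}
\|P_Kf\|_{r'}\lesssim K^{\frac12-\beta}\|f\|_{\cM_c},\qquad\|\cA P_Kf\|_r\lesssim K^{\frac12-2\beta}\|f\|_{\cM_c}.
\end{equation}

\begin{lemma}\label{l:pair}
Uniformly in $c$ and $c'$, we have $|\la f,\cA g\ra|\lesssim\|f\|_{\cM_c}\|g\|_{\cM_{c'}}$.
\end{lemma}

\begin{proof}
Normalize both norms to $1$, and sum $\la P_Kf,\cA P_Lg\ra$ over $K\sim L$. For $K\leq1$ the term is $O(K)$, by the Cauchy--Schwarz inequality. For $K>1$ it is $O(K^{1-3\beta})=O(K^{-1/3})$, by \eqref{e:Mp}.
\end{proof}

\begin{lemma}\label{l:stable}
Uniformly in $a$, we have $\|\Pi_af\|_\cM+\|\chi_af\|_\cM\lesssim\|f\|_\cM$.
\end{lemma}

\begin{proof}
Let $\|f\|_\cM=1$. Convolution with a Schwartz kernel at scale $1/L$ is bounded on $\cM$ and respects the weight $\la Lx\ra^\theta$. Writing $G_L=\partial_x^{-1}P_Lf$, we therefore have
\begin{equation}\label{e:pw}
L^{-1}|P_Lf(x)|+|G_L(x)|\lesssim\la Lx\ra^{-\theta},\qquad\|\la Lx\ra^\theta G_L\|_2\lesssim L^{-\frac12}.
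\end{equation}

We begin with $\Pi_a$. It vanishes for $a\geq0$, and otherwise it projects onto $|\xi|<\sqrt{-a}$. It commutes with $P_K$ and is a combination of two modulated Hilbert transforms. Since $\la x\ra^{2\theta}$ is an $A_2$ weight, $\Pi_a$ is bounded on $L^2(\la Kx\ra^{2\theta}dx)$, uniformly in $a$ and $K$ \cite{HMW}. This controls the second part of the norm.

For the first part, choose $M$ with $2M\leq\sqrt{-a}<4M$. Then
\[
\Pi_af=P_{\leq M}f+\Pi_aP_{2M}f+\Pi_aP_{4M}f.
\]
The first term has bounded integrals over intervals, being an average of translates of $f$. The other two have bounded antiderivatives, because $\|\partial_x^{-1}\Pi_aP_Kf\|_\infty\lesssim K^{-1/2}\|P_Kf\|_2$.

For $\chi_af$, the first part of the norm is at most $1$. By scaling, it remains to bound $\|\la x\ra^\theta P_1(\chi_af)\|_2$, uniformly in $a$. Split $f=f^{\rm lo}+f^{\rm hi}$ with $f^{\rm lo}=P_{\leq1/8}f$.

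By \eqref{e:pw}, $|f^{\rm lo}(x)|\lesssim\sum_{L\leq1/8}L^{1-\theta}\la x\ra^{-\theta}\lesssim\la x\ra^{-\theta}$. Since $P_1f^{\rm lo}=0$, we have
\[
P_1(\chi_af^{\rm lo})=-P_1\big((1-\chi_a)f^{\rm lo}\big).
\]
Use the left side for $x<a$ and the right side for $x>a$. This gives
\[
|P_1(\chi_af^{\rm lo})(x)|\lesssim\int_{|y-x|\geq|x-a|}\la x-y\ra^{-10}\la y\ra^{-\theta}dy\lesssim\la x-a\ra^{-2}\la x\ra^{-\theta},
\]
which is acceptable.

Next, $f^{\rm hi}=G'$ with $G=\sum_{L>1/8}G_L\in H^1$. By \eqref{e:pw}, $\|\la x\ra^\theta G\|_2\lesssim1$. The identity $\chi_aG'=(\chi_aG)'-G(a)\delta_a$ then gives
\[
\|\la x\ra^\theta P_1(\chi_af^{\rm hi})\|_2\lesssim1+\la a\ra^\theta|G(a)|.
\]
If $|a|\geq1$, then $|G(a)|\lesssim\sum_{L>1/8}|La|^{-\theta}\lesssim|a|^{-\theta}$. If $|a|<1$, note that $G(a)-G(y)=\int_y^a(f-f^{\rm lo})=O(1)$. Averaging over $y\in[0,1]$ gives $|G(a)|\lesssim1+\|G\|_2\lesssim1$.
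\end{proof}

\begin{lemma}\label{l:err}
Uniformly in $a$, we have $\|(Q_a-\Pi_a)f\|_2\lesssim\|f\|_\cM$.
\end{lemma}

\begin{proof}
Let $\|f\|_\cM=1$ and $h=P_Kf$. The frequencies $K\leq1$ are summable because $\|h\|_2\leq K^{1/2}$. For $K>1$ we will show that $\|(Q_a-\Pi_a)h\|_2\lesssim K^{-1/30}$.

Let $\Lambda=D^2+x+a=\cA(a-x)\cA$, $\Lambda_0=D^2+a$, and $\ell=K^{4/5}$. Fix a smooth $\Phi:\R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. By the spectral theorem, H\"older's inequality, and \eqref{e:Mp},
\[
\|(Q_a-\Phi(\Lambda/\ell))h\|_2\leq\|\cA h\|_{L^2(|x-a|\leq\ell)}\lesssim\ell^\beta K^{\frac12-2\beta}=K^{-\frac1{30}}.
\]
The set of $|\xi|\sim K$ with $|\xi^2+a|\leq\ell$ has measure $O(\ell/K)$. So the Hausdorff--Young inequality and \eqref{e:Mp} give
\[
\|(\Pi_a-\Phi(\Lambda_0/\ell))h\|_2\lesssim(\ell/K)^\beta\|\widehat h\|_r\lesssim K^{-\frac1{30}}.
\]

It remains to compare $\Phi(\Lambda/\ell)h$ with $\Phi(\Lambda_0/\ell)h$. Since $\Lambda=e^{iD^3/3}(x+a)e^{-iD^3/3}$,
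\[
\widehat{e^{i\tau\Lambda}h}(\xi)=e^{i\tau(\xi^2+a)}e^{-i\tau^2\xi+i\tau^3/3}\,\widehat h(\xi-\tau).
\]
Consequently,
\begin{align*}
\|(e^{i\tau\Lambda}-e^{i\tau\Lambda_0})h\|_2&\lesssim\|(e^{i\tau x}-1)h\|_2+(K\tau^2+|\tau|^3)\|h\|_2\\
&\lesssim K^{\frac12}\big[(|\tau|/K)^\theta+K\tau^2+|\tau|^3\big].
\end{align*}
Write $\Phi'(\lambda)=\int\psi(\tau)e^{i\tau\lambda}d\tau$ with $\psi$ Schwartz. Then
\[
\Phi(\lambda)=\Phi(0)+\int\psi(\tau)\frac{e^{i\tau\lambda}-1}{i\tau}\,d\tau.
\]
The truncations of this integral to $|\tau|>\epsilon$ are uniformly bounded and converge pointwise. We may therefore substitute $\Lambda/\ell$ and $\Lambda_0/\ell$, with strong convergence. It follows that
\begin{align*}
\|(\Phi(\Lambda/\ell)-\Phi(\Lambda_0/\ell))h\|_2&\leq\int\frac{|\psi(\tau)|}{|\tau|}\big\|(e^{i\tau\Lambda/\ell}-e^{i\tau\Lambda_0/\ell})h\big\|_2\,d\tau\\
&\lesssim K^{\frac12}\big[(K\ell)^{-\theta}+K\ell^{-2}+\ell^{-3}\big]\lesssim K^{-\frac1{10}}.\qedhere
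\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{p:airy}}
Let $\mathcal T$ be the family of all the projections $\chi_a$ and $Q_a$. It is invariant under conjugation by translations and by $\cA$. By Lemmas \ref{l:stable} and \ref{l:err}, there is $C_*\geq1$ such that for all $T\in\mathcal T$, $c\in\R$, and $f\in L^2$,
\begin{equation}\label{e:split}
Tf=f'+e\quad\text{with}\quad\|f'\|_{\cM_c},\ \|e\|_2\leq C_*\|f\|_{\cM_c}.
\end{equation}
Let $C_m$ be the best constant in
\begin{equation}\label{e:words}
|\la f,T_1\cdots T_m\cA g\ra|\leq C_m\|f\|_{\cM_c}\|g\|_{\cM_{c'}},\qquad T_j\in\mathcal T,\quad c,c'\in\R.
\end{equation}
Lemma \ref{l:pair} shows that $C_0<\infty$. We have $\la f,\chi_a\cA g\ra=\la\chi_af,\cA g\ra$ and $Q_a\cA g=\cA\chi_ag$, so Lemma \ref{l:stable} shows that $C_1<\infty$.

For $m\geq2$, use \eqref{e:split} to write $T_1f=f'+e$ and $T_m\cA g=\cA(g'+e')$. With $T'=T_2\cdots T_{m-1}$,
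\[
\la f,T_1T'T_m\cA g\ra=\la f',T'T_m\cA g\ra+\la f,T_1T'\cA g'\ra-\la f',T'\cA g'\ra+\la e,T'\cA e'\ra.
\]
The operator $T'\cA$ is a contraction on $L^2$, which bounds the last term. Hence
\[
C_m\leq2C_*C_{m-1}+C_*^2C_{m-2}+C_*^2.
\]
By induction, $C_m\leq C^{m+1}$ for an absolute constant $C$.

Now define $a_0=0$ and $a_{j+1}=-b_j-a_j$, and substitute $z_j=y_j+a_j$. The integral in Proposition \ref{p:airy} becomes
\begin{equation}\label{e:op}
\big\la\chi_{a_1}\Ai(\cdot+a_0),\ \cA\chi_{a_2}\cA\cdots\cA\chi_{a_{2n}}\Ai(\cdot+a_{2n+1})\big\ra.
\end{equation}
Fix $\zeta\in C_c^\infty$ with $\int\zeta=1$, and let $\zeta^N_c(x)=N\zeta(N(x-c))$. Then $\|\zeta^N_c\|_{\cM_c}=\|\zeta\|_\cM$, and $\chi_a\cA\zeta^N_c\to\chi_a\Ai(\cdot+c)$ in $L^2$ as $N\to\infty$. So \eqref{e:op} is the limit of
\[
\big\la\zeta^N_{a_0},\ Q_{a_1}\chi_{a_2}Q_{a_3}\cdots Q_{a_{2n-1}}\chi_{a_{2n}}\cA\zeta^N_{a_{2n+1}}\big\ra.
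\]
By \eqref{e:words}, this is at most $C^{2n+1}\|\zeta\|_\cM^2$ in absolute value. This proves Proposition \ref{p:airy}, and with it Theorem \ref{t:mkdv}.\qed

\end{document}
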